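\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\AG}{AG}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\allowdisplaybreaks[1]

\title[Flats of large rank in a matroid]{The Number of Flats of Large Rank in a Matroid with no $U_{2,n}$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\ell \ge 2$ be an integer and let $q$ be the largest prime power at most $\ell$. We prove that a rank-$r$ matroid with no $U_{2,\ell+2}$-minor has at most as many rank-$k$ flats as $\PG(r-1,q)$ whenever $k \le r - c\sqrt{r \log r}$, where $c$ depends only on $\ell$. We also prove that such a matroid has at most $r^{O(r)}$ hyperplanes.
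\end{abstract}
\maketitle

\section{Introduction}

The Whitney number $W_k(M)$ counts the rank-$k$ flats of a matroid $M$. For $\PG(r-1,q)$ it is the Gaussian coefficient $\qbinom{r}{k}$. Bonin (see [\ref{oxley}, p.~582]) proposed that excluding a long line is enough to make projective geometries extremal:

\begin{conjecture}\label{bonin}
For every prime power $q$, each rank-$r$ matroid $M$ without a $U_{2,q+2}$-minor satisfies $W_k(M) \le \qbinom{r}{k}$ for all $k$.
\end{conjecture}

Kung [\ref{kung}] proved the case $k=1$. The conjecture fails for $r=3$ and $q \ge 7$, by examples of Geelen and Nelson [\ref{gnlines}] that build on a construction of Blokhuis.

Now let $\ell \ge 2$ be any integer and let $q$ be the largest prime power at most $\ell$. Nelson [\ref{nelson}] proved that $W_k(M) \le \qbinom{r}{k}$ for every rank-$r$ matroid $M$ with no $U_{2,\ell+2}$-minor, provided that $r \ge g(\ell,k)$. His threshold $g$ is obtained by iterating a density Hales--Jewett function, once for each value of $k$. He conjectured that it can be taken independent of $k$. Brown and Nelson [\ref{bn}] disproved this, showing that the bound fails for $k = r-1$ whenever $\ell \ge 10$ and $r \ge 4$. So some restriction on $k$ is needed. Our main theorem shows that the bound holds for all but a vanishing proportion of the values of $k$.

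\begin{theorem}\label{main}
For each integer $\ell \ge 2$ there is a constant $c$ with the following property. Let $q$ be the largest prime power at most $\ell$, and let $M$ be a matroid of rank $r \ge 2$ with no $U_{2,\ell+2}$-minor. If
\[0 \le k \le r - c\sqrt{r\log r},\]
then $W_k(M) \le \qbinom{r}{k}$. If equality holds for some such $k \ge 1$, then $M$ is $\GF(q)$-representable.
\end{theorem}

Thus one can take $g(\ell,k) = k + O(\sqrt{k \log k})$, and the leading term is best possible. The proof uses a new bound on the number of hyperplanes.

\begin{theorem}\label{hyperplanes}
For each integer $\ell \ge 2$ there is a constant $c_1$ such that every matroid of rank $r \ge 1$ with no $U_{2,\ell+2}$-minor has at most $r^{c_1r}$ hyperplanes.
\end{theorem}

The best earlier bound that we know of is $\ell^{r(r-1)}$, due to Geelen [\ref{geelen}] (see [\ref{bn}]). Projective geometries show that the exponent in Theorem~\ref{hyperplanes} is correct to within a factor of $O(\log r)$.

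The argument in [\ref{nelson}] finds an affine geometry restriction of rank greater than $k$. This is not available to us, since for $k$ close to $r$ a matroid with $\qbinom{r}{k}$ rank-$k$ flats can be very sparse. We instead use Theorem~\ref{hyperplanes} to find a contraction in which every cocircuit of $M$ keeps very many points. We then show in Theorem~\ref{structure} that any matroid with such a contraction has the same truncation as a $\GF(q)$-representable matroid.

We do not know whether the gap between $r$ and $k$ needs to grow at all, and leave the following open.

\begin{conjecture}
For each $\ell \ge 2$ there is an integer $d$ such that the inequality in Theorem~\ref{main} holds for all $k \le r-d$.
\end{conjecture}

Theorem~\ref{structure} needs only a logarithmic gap; the square root comes from the counting in Section~\ref{mainsection}.

\section{Preliminaries}

Our terminology is that of Oxley [\ref{oxley}], and logarithms are in base $2$ unless another base is shown. Fix $\ell$ and $q$ as above; all constants may depend on $\ell$. Let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor. Its members have no $\PG(2,q')$-minor for $q' > q$ and, since $\ell < 2q$, no $U_{2,q^2+1}$-minor. If $\ell = 2$ then they are binary and Theorem~\ref{main} is immediate, so outside Section~\ref{hypsection} we assume that $q \ge 3$.

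The \emph{corank} of a flat $F$ of $M$ is $r(M)-r(F)$. We write $p_M(X) = W_1(M|X)$ for the number of points of a set $X$. We regard $M/J$ as a matroid on $E(M)$ in which the elements of $J$ are loops; note that its cocircuits are cocircuits of $M$. A matroid is \emph{vertically $j$-connected} if $r(A)+r(B)-r(M) \ge j-1$ for every partition $(A,B)$ of its ground set into two nonspanning sets. Contracting an element decreases $j$ by at most one. We freely use the standard inequalities, valid for $0 < k < r$,
\[q^{k(r-k)} \le \qbinom{r}{k} \le 4q^{k(r-k)}, \quad \qbinom{r}{k} \ge q^k\qbinom{r-1}{k}, \quad \qbinom{r}{k} \ge q^{r-k}\qbinom{r-1}{k-1}.\]

We need four known results. The first combines theorems of Kung [\ref{kung}] and of Geelen and Nelson [\ref{gnpoints}].

\begin{theorem}\label{points}
If $M \in \cU(\ell)$ has rank $r$, then $W_1(M) \le \frac{\ell^r-1}{\ell-1}$. If $r$ is sufficiently large, then $W_1(M) \le \frac{q^r-1}{q-1}$.
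\end{theorem}

We can therefore fix an integer $b \ge 1$ such that
\begin{equation}\label{b}
W_1(M) \le q^{r(M)+b} \quad \text{for all } M \in \cU(\ell).
\end{equation}
Suppose that $F \subseteq Y$ are flats of $M \in \cU(\ell)$ with $r(Y) = r(F)+t$. Any set $X$ is covered by $Y$ together with $p_{M/Y}(X)$ flats of rank $r(Y)+1$ containing $Y$. Applying (\ref{b}) to each of these in $M/F$ gives
\begin{equation}\label{loss}
p_{M/Y}(X) \ge q^{-t-b-1}p_{M/F}(X) - 1.
\end{equation}

The next two results are due to Geelen and Whittle [\ref{gw}] and to Geelen and Nelson [\ref{gndhj}], respectively.

\begin{theorem}\label{cliques}
For each $t$ there is a constant $\lambda(t) \ge 1$ such that every $\GF(q)$-representable matroid $N$ with $W_1(N) > \lambda(t)r(N)$ has an $M(K_t)$-minor.
\end{theorem}

\begin{theorem}\label{dhj}
Let $m \ge 2$ and $\alpha > 0$. Every $M \in \cU(\ell)$ of sufficiently large rank with $W_1(M) \ge \alpha q^{r(M)}$ has an $\AG(m,q)$-restriction.
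\end{theorem}

The fourth is due to Geelen and Kapadia [\ref{gk}, Theorem 1.2 and Corollary 1.3], combined with the fundamental theorem of projective geometry.

\begin{theorem}\label{plane}
If $M \in \cU(\ell)$ is vertically $4$-connected and has a $\PG(2,q)$-restriction, then $M$ has a $\GF(q)$-representation, and it is unique up to row operations, column scalings and field automorphisms.
\end{theorem}

We also use a standard sumset argument, in the style of Freiman's theorem on sets of doubling less than $\tfrac32$. The \emph{density} of a subset $S$ of a finite vector space $V$ is $|S|/|V|$.

\begin{lemma}\label{sumset}
Let $S$ be a spanning subset of a finite $\GF(q)$-space $V$ that is closed under scalar multiplication and has density $\delta < \tfrac35$. Then for some $x \in S$ the image of $S$ in $V/\langle x \rangle$ has density greater than $\tfrac65\delta$.
\end{lemma}
\begin{proof}
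The function $f(w) = |(S+w) \setminus S|$ is subadditive. If the lemma fails, then $f(x) \le \tfrac15|S|$ for all $x \in S$. Any sum $w$ of four elements of $S$ then has $f(w) < |S|$, so $w \in S-S = S+S$. Hence $S+S$ is a subspace, and so equals $V$. Therefore $|S \cap (S+w)| \ge \tfrac35|S|$ for all $w \in V$. Summing over $w$ gives $|S|^2 \ge \tfrac35|S||V|$, a contradiction.
\end{proof}

\section{Hyperplanes}\label{hypsection}

Let $\tau(s)$ be the maximum, over all $M \in \cU(\ell)$ and all $X \subseteq E(M)$ with $r_M(X) \le s$, of the number of sets $X \cap H$ with $H$ a flat of $M$ of corank at most $1$. Theorem~\ref{hyperplanes} follows from the next lemma by taking $X = E(M)$. The proof records a greedy procedure in a short word, in the spirit of Kleitman and Winston [\ref{kw}].

\begin{lemma}
There is a constant $c$ such that $\tau(s) \le 2^ss^{cs}$ for all $s \ge 1$.
\end{lemma}
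\begin{proof}
Let $\gamma = 6(\ell+1)$, and choose $c \ge \ell$ so that $\theta = (2\gamma)^{\ell}2^{-c}$ is at most $\frac{1}{4(\ell+1)}$. Clearly $\tau(1) \le 2$. Let $M \in \cU(\ell)$, let $X$ have rank $s \ge 2$, and suppose that the result holds for smaller $s$. Fix an ordering of $X$.

Let $H$ be a hyperplane not containing $X$. Choose an independent pair in $X$ with an element outside $H$, and extend it to a basis of $M$ using elements of $H$. The added elements span a flat $L \subseteq H$ of corank $2$ such that $X$ spans $M/L$. Let $H_1, \dotsc, H_m$ be the hyperplanes containing $L$. Then $m \le \ell+1$, these hyperplanes cover $E(M)$, any two meet in $L$, and none contains $X$.

Start with empty sets $I_1, \dotsc, I_m$. While some element of $X$ lies in none of the sets $\cl(I_i)$, take the first such element, add it to a set $I_i$ for which $H_i$ contains it, and write down the letter $i$. At the end, the sets $G_i = X \cap \cl(I_i) \subseteq H_i$ cover $X$. Each $I_i$ is independent and has size less than $s$, and at least two are nonempty. Relabel so that $|I_1| \ge |I_2| \ge \dotsb \ge |I_m|$, and let $a = |I_2|$, so $1 \le a < s$.

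The word that we have written determines all the $I_i$, since the procedure can be replayed from it. It has at most $\ell a$ letters other than $1$, and we may pad it with the letter $1$ to length $s+\ell a$. For given $a$, the number of possible words is thus at most
\[\binom{s+\ell a}{\ell a}(\ell+1)^{\ell a} \le (\gamma s/a)^{\ell a}.\]

If $H = H_j$ then $X \cap H = G_j \cup (X \cap L)$, so it remains to specify $j$ and $X \cap L$. An element of $G_2$ is in $L$ if and only if it is in $H_1$, and an element of any other $G_i$ is in $L$ if and only if it is in $H_2$. So $X \cap L$ is determined by $X \cap H_2$ and $G_2 \cap H_1$. Since $H_2$ is a hyperplane of $M/I_2$, in which $X$ has rank $s-a$, there are at most $\tau(s-a)$ possibilities for $X \cap H_2$. There are at most $\tau(a)$ possibilities for $G_2 \cap H_1$. There are also at most $\tau(s-a)$, since $H_1$ is a hyperplane of $M/I_1$ and $|I_1| \ge a$. The number of sets $X \cap H$, including $X$ itself, is therefore at most
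\[1 + (\ell+1)\sum_{a=1}^{s-1}(\gamma s/a)^{\ell a}\,\tau(s-a)\,\tau(\min(a,s-a)).\]
If $a \le s/2$, then the $a$-th term of the sum is at most $2^ss^{cs}(\gamma^\ell(a/s)^{c-\ell})^a$. If $a > s/2$, then it is at most $(2\gamma)^{\ell a}2^s(s/2)^{cs}$. In both cases it is at most $2^ss^{cs}\theta^a$, so the total is at most $1 + \tfrac12 2^ss^{cs} \le 2^ss^{cs}$.
\end{proof}

\section{Models}

In this section we build a representation from representations of contractions, and then compare it with the original matroid. This strategy is familiar from work on excluded minors, such as [\ref{ggw}].

Let $\bF = \GF(q)$. A \emph{configuration} $\vp$ on a set $E$ assigns to each $e \in E$ a subspace $\vp(e)$, of dimension at most $1$, of an $\bF$-space $V$ that these subspaces span. Its \emph{dimension} is $\dim V$. It defines a matroid $M(\vp)$, with rank function $r_\vp$ and closure operator $\cl_\vp$. We write $\vp(X)$ for the span of the $\vp(e)$ with $e \in X$, and $\vp/X$ for the induced configuration in $V/\vp(X)$.

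An \emph{isomorphism} from $\vp$ to $\psi$ is a semilinear bijection $T$ with $T\vp(e) = \psi(e)$ for all $e$. We call $\vp$ \emph{rigid} if its only automorphisms are scalar multiples of the identity. Any two isomorphisms from a rigid configuration to another configuration are proportional. We use the following fact several times:
\begin{equation}\label{three}
\parbox{0.85\textwidth}{if $P_1,P_2,P_3$ are independent one-dimensional subspaces and $\dim P \le 1$, then $P = \bigcap_i (P+P_i)$, so $P$ is determined by its images modulo $P_1$, $P_2$ and $P_3$.}
\end{equation}

\begin{lemma}\label{unique}
Let $\vp$ and $\psi$ be configurations of dimension at least $4$, and let $I$ be a three-element set that is independent in both. If $\vp/i \cong \psi/i$ for all $i \in I$, and $\vp/J$ is rigid for all two-element $J \subseteq I$, then $\vp \cong \psi$.
\end{lemma}
\begin{proof}
Write $I = \{1,2,3\}$ and let $T_i$ be an isomorphism from $\vp/i$ to $\psi/i$. By rigidity, $T_i$ and $T_j$ induce proportional maps on $\vp/\{i,j\}$. Rescale so that all three induce the same map on $\vp/I$, which has positive dimension. Then $T_i$ and $T_j$ induce the same map on $\vp/\{i,j\}$. Hence there is a semilinear bijection $T$ that takes $\vp(i)$ to $\psi(i)$ and induces $T_i$, for $i = 1,2$.

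Now $T\vp(3)$ lies in $\psi(\{1,3\}) \cap \psi(\{2,3\}) = \psi(3)$. The map that $T$ induces on $\vp/3$ agrees with $T_3$ modulo $\psi(1)$ and modulo $\psi(2)$, so it is $T_3$. By (\ref{three}) we have $T\vp(e) = \psi(e)$ for all $e$.
\end{proof}

\begin{lemma}\label{glue}
Let $M$ be a matroid of rank $r \ge 5$, and let $A$ be a set of nonloops with $r(A) \ge 4$. Suppose that for each $a \in A$ we have a configuration $\vp_a$ on $E(M)$ of dimension $r-1$, such that
\begin{enumerate}[(i)]
\item $\vp_a/a' \cong \vp_{a'}/a$ for all $a,a' \in A$, and
\item $\vp_a/J$ is rigid and has dimension $r-r(J)$ whenever $a \in J \subseteq A$ and $|J| \le 4$.
\end{enumerate}
Then there is a configuration $\vp$ of dimension $r$ with $\vp/a \cong \vp_a$ for all $a \in A$. It is rigid, and is unique up to isomorphism.
\end{lemma}
\begin{proof}
Let $I = \{1,2,3,4\} \subseteq A$ be independent. By (i), for nonempty $J \subseteq I$ the configurations $\vp_i/J$ with $i \in J$ are all isomorphic. Let $\psi_0 = \vp_1/I$, and let $U \ne 0$ be its space. For each $j \in I$, choose a configuration $\psi_j$ in $U \oplus \bF^{\{j\}}$ that is isomorphic to $\vp_i/(I-j)$ for $i \ne j$, has $\psi_j(j) = \bF^{\{j\}}$, and projects to $\psi_0$.

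Fix $i \in I$. For each $j \in I-i$ there is a semilinear surjection taking $\vp_i$ to $\psi_j$, with kernel $\vp_i(I-j)$. Since $\psi_0$ is rigid, we can rescale these three maps so that their projections to $U$ coincide. Together they then give a semilinear bijection onto $U \oplus \bF^{I-i}$. So we may assume that $\vp_i$ lies in $U \oplus \bF^{I-i}$, and that for each $j \ne i$ it projects to $\psi_j$ and has $\vp_i(j) = \bF^{\{j\}}$.

Let $I = \{i,j,g,h\}$. The projections of $\vp_i$ and $\vp_j$ to $U \oplus \bF^{\{g,h\}}$ are isomorphic by (i). An isomorphism between them induces automorphisms of $\psi_g$ and $\psi_h$. These are scalars, and the scalars are equal since $U \ne 0$. So the isomorphism is a scalar, and the two projections are equal.

We now define $\vp(e) \subseteq U \oplus \bF^I$ so that it projects to each $\vp_i(e)$. If all the $\vp_i(e)$ are zero, let $\vp(e) = 0$. Otherwise, fix coordinates on $U$ and choose a coordinate $z$ of $U \oplus \bF^I$ that is nonzero on some $\vp_i(e)$. It is then nonzero on $\vp_j(e)$ for all $j \in I - \{z\}$. The generators of these subspaces with $z$-coordinate $1$ agree on common coordinates, so they are projections of a single vector. Let $\vp(e)$ be its span. If $z \in I$, then $\vp(e)$ also projects to $\vp_z(e)$, by (\ref{three}). We have $\vp(i) = \bF^{\{i\}}$, so $\vp$ has dimension $r$ and $\vp/i \cong \vp_i$ for all $i \in I$.

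Let $a \in A$, and choose a three-element set $I' \subseteq I$ that is independent in $M/a$. For $i \in I'$ we have $(\vp/a)/i \cong \vp_i/a \cong \vp_a/i$. By (ii), $\vp(a) \ne 0$ and $I'$ is independent in both $\vp_a$ and $\vp/a$. So Lemma~\ref{unique} gives $\vp/a \cong \vp_a$. The same lemma gives uniqueness. Finally, an automorphism of $\vp$ induces the same scalar on $\vp/1$ and $\vp/2$, and so is that scalar.
\end{proof}

A \emph{model} of a rank-$r$ matroid $M$ is a configuration $\vp$ on $E(M)$ of dimension $r$ such that $M$ and $M(\vp)$ have the same independent sets of size less than $r$. They then have the same flats of each rank up to $r-2$, and $\vp/J$ is a model of $M/J$ whenever $r(J) \le r-2$. We say that $M$ is \emph{determined} if it has a model, and its models are all rigid and isomorphic.

The next two lemmas show that a disagreement between $M$ and $\vp$ cannot first appear near the top of the lattice of flats, unless it is very sparse.

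\begin{lemma}\label{cliquelemma}
For each integer $c \ge 0$ there is an integer $t = t(c) \ge 3$ with the following property. Let $M$ be a matroid and $\vp$ a configuration on $E(M)$ of dimension $r$, with the same independent sets of size less than $r-c$. If $M(\vp)|D$ has an $M(K_t)$-minor, then $r_M(D) \le r_\vp(D)$ and $\cl_\vp(D) \subseteq \cl_M(D)$.
\end{lemma}
\begin{proof}
Let $t = q^2+(c+2)q$. There are sets $J,K \subseteq D$, with $J$ independent in $\vp$, such that in $\vp/J$ the set $K$ is a copy of $M(K_t)$ that spans $D$. Let $B$ be the union of $J$ and a spanning star of $K$, so $|B| = r_\vp(D)$. It suffices to show that $\cl_\vp(D) \subseteq \cl_M(B)$. The union of $J$ and a triangle of $K$ has size at most $r-t+4 < r-c$, so $K \subseteq \cl_M(B)$.

Let $x \in \cl_\vp(D)$. As $M(K_t)$ is uniquely representable, we may assume that in $\vp/J$ the edges of $K$ are represented by the differences $v_i-v_j$ of independent vectors $v_1, \dotsc, v_t$. Then $x$ is represented by some $\sum a_iv_i$ with $\sum a_i = 0$. Let $p$ be the characteristic of $\bF$. By the choice of $t$ there are $c+2$ disjoint sets of $p$ vertices, on each of which $a_i$ is constant, and some vertices remain. This partitions the vertices into $c+3$ nonempty parts, on each of which the $a_i$ sum to zero.

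Let $Q \subseteq K$ consist of a spanning tree of each part. In $\vp$, the set $J \cup Q$ is independent and spans $x$, and it has size at most $r-c-2$. So $x \in \cl_M(J \cup Q) \subseteq \cl_M(B)$.
\end{proof}

A set $X$ \emph{distinguishes} $M$ and $\vp$ if it is independent in exactly one of $M$ and $M(\vp)$. We then write $\overline{X}$ for its closure in the matroid in which it is independent.

\begin{lemma}\label{key}
For each integer $c \ge 1$ there is a constant $\kappa(c)$ with the following property. Let $M \in \cU(\ell)$ have rank $r \ge 1$, let $\vp$ be a configuration on $E(M)$ of dimension $r$, and let $X$ be a smallest set distinguishing them. If $|X| \ge r-c$, then $p_M(E(M)-\overline{X}) \le \kappa(c)r$. If also $|X| < r$, then $M$ has a cocircuit with at most $\kappa(c)r$ points.
\end{lemma}
\begin{proof}
Let $\lambda = \lambda(t(c))$ and $\kappa(c) = q^{c+b+2}\lambda$. By (\ref{b}) we may assume that $r \ge c+3$, so $|X| \ge 3$ and the two matroids have the same points. Call a set \emph{dense} if it has more than $\lambda r$ points.

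By Theorem~\ref{cliques} and Lemma~\ref{cliquelemma}, every dense set $D$ has $r_M(D) \le r_\vp(D)$, and every dense flat of $M$ is a flat of $M(\vp)$. A maximal chain of flats of $M$ above a dense set $D$ is thus a chain of flats of $M(\vp)$. As the two matroids have the same rank, this gives $r_\vp(D) \le r_M(D)$. So each dense set has the same rank in both.

In the matroid in which $X$ is dependent, $X$ has rank $|X|-1$, and the ground set is covered by at most $q^{c+b+1}$ flats of rank $|X|$ containing $X$. Any of these that is dense has rank $|X|$ in the other matroid too, so lies in $\overline{X}$. Hence $p_M(E(M)-\overline{X}) \le q^{c+b+1}\lambda r$.

Suppose that $|X| < r$. If $\overline{X}$ is dense, then $r_M(\overline{X}) < r$ and its complement contains a cocircuit of $M$. Otherwise $M$ has at most $\kappa(c)r$ points in total.
\end{proof}

Suppose that $\vp$ has dimension $r = r(M)$, that $a$ is a nonloop of $M$, and that $\vp/a$ is a model of $M/a$. Then
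\begin{equation}\label{spans}
\text{every distinguishing set $X$ with $|X| \le r-2$ has $a \in \overline{X}$.}
\end{equation}
Indeed, $X \cup \{a\}$ has the same rank in both matroids, and this rank is at most $|X|$ because $X$ is dependent in one of them.

\begin{lemma}\label{step}
Let $c \ge 1$, and let $M \in \cU(\ell)$ have rank $r \ge c+5$ and more than $\kappa(c)r$ points in each cocircuit. Let $A$ be a set of nonloops with $r(A) \ge r-c$. If $M/J$ is determined for all nonempty $J \subseteq A$ with $|J| \le 4$, then $M$ is determined.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{glue} to models $\vp_a$ of the matroids $M/a$. This gives a rigid configuration $\vp$, to which every model of $M$ is isomorphic. If $\vp$ is not a model, then a smallest distinguishing set $X$ has $|X| < r$, so $|X| < r-c$ by Lemma~\ref{key}. By (\ref{spans}) we have $A \subseteq \overline{X}$. But an $M$-independent subset of $A$ of size $r-c$ is also independent in $\vp$, as we see by contracting one of its elements. So $|X| \ge r-c$, a contradiction.
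\end{proof}

\section{Geometry}

We now find models under successively weaker density assumptions. As in [\ref{nelson}], the starting point is that contracting an element of an affine geometry produces a projective geometry.

\begin{lemma}\label{constant}
For each $\alpha > 0$ there are constants $r_0$ and $\kappa_0$ with the following property. If $M \in \cU(\ell)$ is vertically $8$-connected, has rank $r \ge r_0$, has at least $\alpha q^r$ points, and has more than $\kappa_0r$ points in each cocircuit, then $M$ is determined.
\end{lemma}
\begin{proof}
Let $t = t(0)$.

\begin{claim}\label{pgclaim}
If $N \in \cU(\ell)$ is vertically $4$-connected, has rank at least $t+2$ and has a $\PG(t-1,q)$-restriction, then $N$ is determined.
\end{claim}
\begin{proof}[Proof of claim:]
By Theorem~\ref{plane}, $N$ is represented by a configuration that is unique up to isomorphism. An automorphism of it fixes every point of a projective plane, so is linear. It has only one eigenvalue, by connectivity, and so is a scalar.

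It remains to show that $M(\psi) = N$ for each model $\psi$ of $N$. Both matroids are $\GF(q)$-representable and contain the $\PG(t-1,q)$-restriction, so every hyperplane of either has an $M(K_t)$-restriction. By Lemma~\ref{cliquelemma}, a hyperplane of one is nonspanning in the other. So they have the same bases.
\end{proof}

Let $A$ be the union of all $\AG(t+3,q)$-restrictions of $M$, and choose an integer $c \ge 1$ with $q^{b-c} \le \alpha/2$. If $r(A) < r-c$, then by (\ref{b}) the matroid $M \setminus A$ has at least $\tfrac12\alpha q^r$ points. For large $r_0$ this contradicts Theorem~\ref{dhj}. So $r(A) \ge r-c$.

For $a \in A$, the matroid $M/a$ has a $\PG(t+2,q)$-restriction. Hence, for nonempty $J \subseteq A$ with $|J| \le 4$, the matroid $M/J$ has a $\PG(t-1,q)$-restriction. It is also vertically $4$-connected, so it is determined by \ref{pgclaim}. Lemma~\ref{step} now applies with $\kappa_0 = \kappa(c)$.
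\end{proof}

Call $M$ \emph{$\beta$-balanced} if there is a probability measure $\mu$ on $E(M)$ with $\mu(F) \le \beta^{r(F)-r(M)}$ for every flat $F$. This property is preserved by contraction.

\begin{lemma}\label{balanced}
There are constants $\beta$ and $r_1$, with $\tfrac52 \le \beta < q$, such that every $\beta$-balanced matroid in $\cU(\ell)$ of rank at least $r_1$ is determined.
\end{lemma}
\begin{proof}
Take $r_0$ and $\kappa_0$ from Lemma~\ref{constant} with $\alpha = \frac{1}{4q}$. Choose $r_1 \ge \max(r_0,6)$ so that $\tfrac12(\tfrac52)^{r-1} > \max(\kappa_0,\kappa(1))r$ for all $r \ge r_1$. Then choose $\beta \in [\tfrac52,q)$ with $(\beta/q)^{r_1+2} \ge \tfrac12$.

Let $M$ be $\beta$-balanced of rank $r \ge r_1$. Each hyperplane has measure at most $\tfrac25$, so $E(M)$ is not the union of two hyperplanes, and $M$ is vertically $8$-connected. Each point has measure at most $\beta^{1-r}$, so each cocircuit has at least $\tfrac12\beta^{r-1}$ points. If $r \le r_1+3$, then this is at least $\alpha q^r$ and Lemma~\ref{constant} applies. For larger $r$ the result follows by induction from Lemma~\ref{step}, with $A$ the set of all nonloops.
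\end{proof}

The next lemma lifts a model from a contraction whose rank may be only logarithmic in that of $M$.

\begin{lemma}\label{lift}
There is a constant $c_2$ with the following property. Let $M \in \cU(\ell)$ have rank $r \ge 2$, and let $F$ be a flat of corank $n \ge c_2\log r$. If $W_1(M/F) \ge \tfrac12q^{n-1}$ and $p_{M/F}(C) \ge q^{0.9n}$ for every cocircuit $C$ of $M$, then $M$ has a model.
\end{lemma}
\begin{proof}
By taking $c_2$ large, we may assume that $n$ and $q^{n/10}/r$ exceed any given constant. Call a flat $Y$ \emph{near} if $F \subseteq Y$ and $r(Y) \le r(F)+n/10$.

\begin{claim}\label{base}
If $Y$ is near, $J \subseteq Y$ and $r(J) \ge r(Y)-3$, then $M/J$ is determined.
\end{claim}
\begin{proof}[Proof of claim:]
Let $n' = r(M/J)$, so $0.9n \le n' \le n+3$. By (\ref{loss}) we have $W_1(M/J) \ge W_1(M/Y) \ge q^{n'-b-6}$. Also by (\ref{loss}), each cocircuit $C$ of $M/J$ has $p_{M/J}(C) \ge p_{M/Y}(C) \ge q^{0.7n}$, and so has rank at least $0.7n-b$ in $M/J$. In a partition of $M/J$ into two nonspanning sets, both sides contain a cocircuit. As $2(0.7n-b)-n' \ge 7$, the matroid $M/J$ is vertically $8$-connected. Now apply Lemma~\ref{constant}.
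\end{proof}

Let $Y$ be near and $J \subseteq Y$. A \emph{$(Y,J)$-chart} is a configuration $\vp$ with $\vp(J) = 0$ such that, whenever $J \subseteq X \subseteq Y$,
\begin{itemize}
\item $\vp/X$ has dimension $r-r(X)$, and
\item $\vp/X$ is a model of $M/X$ if $r(X) \ge r(Y)-3$.
\end{itemize}
Note that $\vp/X$ is then a $(Y,X)$-chart, and that $M(\vp)|Y = (M/J)|Y$. Every model of $M/J$ is a $(Y,J)$-chart.

\begin{claim}\label{charts}
A $(Y,J)$-chart exists, is rigid, and is unique up to isomorphism.
\end{claim}
\begin{proof}[Proof of claim:]
We use induction on $r(Y)-r(J)$. If this is at most $3$, then the charts are just the models of $M/J$, and \ref{base} applies. Otherwise let $A = Y-\cl(J)$, and for $a \in A$ let $\vp_a$ be the $(Y,J \cup \{a\})$-chart. By induction these satisfy the hypotheses of Lemma~\ref{glue} for $M/J$. Let $\vp$ be the configuration that it provides.

By (\ref{three}) we have $\vp(\cl(J)) = 0$. If $J \subseteq X \subseteq Y$ and $X$ contains some $a \in A$, then $\vp/X \cong \vp_a/X$. So $\vp$ is a $(Y,J)$-chart. Any other chart $\psi$ has $\psi/a \cong \vp_a$ for all $a \in A$, so $\psi \cong \vp$.
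\end{proof}

\begin{claim}\label{local}
If $J \subseteq F$ and $\vp$ is the $(F,J)$-chart, then $M(\vp)|Y = (M/J)|Y$ for every near flat $Y$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $\psi$ be the $(Y,J)$-chart. If $J \subseteq X \subseteq F$ and $r(X) \ge r(F)-3$, then $M/X$ has a model by \ref{base}. This model is a $(Y,X)$-chart, so it is isomorphic to $\psi/X$. Therefore $\psi$ is an $(F,J)$-chart, and $\psi \cong \vp$.
\end{proof}

We now prove, by induction on $r(F)-r(J)$, that for each $J \subseteq F$ the $(F,J)$-chart $\vp$ is a model of $N = M/J$. The case $J = \varnothing$ is the lemma. We may assume that $r(F)-r(J) \ge 4$ and that $\vp/a$ is a model of $N/a$ for all $a \in F-\cl(J)$.

Suppose that $\vp$ is not a model, and let $X$ be a smallest set distinguishing $N$ and $\vp$. Each cocircuit of $N$ has at least $q^{0.9n} > \kappa(b+3)r$ points, so Lemma~\ref{key} gives $|X| < r(N)-b-3$. Let $Y = \overline{X}$. By (\ref{spans}), and since the elements of $\cl(J)$ are loops in both matroids, we have $F \subseteq Y$.

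Fix $a \in F-\cl(J)$. The matroids $N$ and $M(\vp)$ have the same flats containing $a$ of each rank up to $r(N)-2$. So $Y$ is a flat of rank $|X|$ in both, and each flat of $N$ covering $Y$ has rank $|X|+1$ in both. Let $j = r_M(Y)-r_M(F)$. Then $j \le n-b-4$. Since $X \subseteq Y$, it follows from \ref{local} that $Y$ is not near, so $j > n/10$.

At least $\tfrac12q^{n-1}-q^{j+b} \ge q^{n-2}$ points of $M/F$ lie outside $Y$, and at most $q^{n-j+b}$ flats cover $Y$. Hence one such flat $Y'$ satisfies
\[p_N(Y'-Y) \ge q^{j-b-2} > \kappa(1)r.\]
This contradicts Lemma~\ref{key}, applied with $c=1$ to the restrictions of $N$ and $\vp$ to $Y'$.
\end{proof}

Combining these lemmas gives the structural result that we need.

\begin{theorem}\label{structure}
There are constants $\eps \in (0,\tfrac{1}{50}]$ and $c_3$ with the following property. Let $M \in \cU(\ell)$ have rank $r \ge 2$, and let $F$ be a flat of corank $d \ge c_3\log r$. If $p_{M/F}(C) \ge q^{(1-\eps)d}$ for every cocircuit $C$ of $M$, then $M$ has a model.
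\end{theorem}
\begin{proof}
Take $\beta$ from Lemma~\ref{balanced}. Choose $\eps \le \tfrac1{50}$ so that $\eps/\log_q(q/\beta)$ and $\eps\log_{6/5}q$ are both at most $\tfrac1{200}$. By taking $c_3$ large, we may assume that $d$ is large.

Let $N = M/F$, let $Z$ be a flat of $N$ maximising $p_N(Z)\beta^{-r_N(Z)}$, and let $s = r_N(Z)$. The uniform measure on a set of representatives for the points of $Z$ shows that $N|Z$ is $\beta$-balanced. Comparing $Z$ with $E(N)$ gives
\[q^{s+b} \ge p_N(Z) \ge \beta^{s-d}q^{(1-\eps)d} \ge q^{s-\eps d}.\]
In particular $(q/\beta)^{d-s} \le q^{\eps d+b}$, so $d-s \le d/100$. By Lemma~\ref{balanced}, $N|Z$ has a model $\vp$.

The union of the subspaces $\vp(e)$ has density at least $q^{-\eps d}$. Applying Lemma~\ref{sumset} at most $\eps d\log_{6/5}q$ times, we find $J \subseteq Z$ with $r_N(J) \le d/100$ such that the corresponding union for $\vp/J$ has density at least $\tfrac35$. So $(N/J)|Z$ has rank $n = s-r_N(J) \ge 0.98d$ and has at least $\tfrac12q^{n-1}$ points.

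Let $J'$ be a set of $d-s$ elements such that $Z \cup J'$ spans $N$, and let $F' = \cl_M(F \cup J \cup J')$. Then $F'$ has corank $n$, and $(M/F')|Z = (N/J)|Z$. By (\ref{loss}), every cocircuit $C$ of $M$ satisfies $p_{M/F'}(C) \ge q^{0.96d-b-1}-1 \ge q^{0.9n}$. Lemma~\ref{lift}, applied to $F'$, gives a model of $M$.
\end{proof}

\section{The Main Theorem}\label{mainsection}

Fix an integer $R \ge 2$ and let $h = \max(R,c_1R\log_qR)$. By Theorem~\ref{hyperplanes}, each matroid in $\cU(\ell)$ of rank at most $R$ has at most $q^h$ hyperplanes. None of the constants below depends on $R$. Let $w(k,d)$ be the maximum of $W_k(M)$ over all $M \in \cU(\ell)$ of rank $k+d$, and set $w(k,d) = 0$ for $k < 0$.

We first show that few flats can collapse a given set of points.

\begin{lemma}\label{count}
Let $M \in \cU(\ell)$ have rank $k+d \le R$, where $d \ge 1$, and let $S$ be a set of $s$ pairwise nonparallel nonloops. Let $a \ge 0$ be an integer and let $j \ge 1$ satisfy $jq^{a+b} < s$. Then at most $s^{a+1}q^hw(k-a,d-1)$ rank-$k$ flats $F$ have $p_{M/F}(S) \le j$.
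\end{lemma}
\begin{proof}
For such an $F$, the set $S$ is covered by at most $j$ flats of rank $k+1$ containing $F$. One of these, $P$, contains more than $q^{a+b}$ elements of $S$. By (\ref{b}) it contains an independent set $G \subseteq S$ of size $a+1$. There are at most $s^{a+1}$ choices for $G$. Given $G$, the set $P$ is a flat of $M/G$ of rank $k-a$ and corank $d-1$. Given $P$, the flat $F$ is a hyperplane of $M|P$.
\end{proof}

This already gives an approximate version of the theorem, valid for every $k$. Let $\eta = (4b+6)\lceil\sqrt{h}\,\rceil$.

\begin{lemma}\label{approx}
If $k,d \ge 0$ and $k+d \le R$, then $w(k,d) \le q^{k(d+\eta)}$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $M \in \cU(\ell)$ have rank $k+d$, and set $a = \lceil\sqrt{h}\,\rceil$ and $s = q^{d+a+2b+1}$. If $W_1(M) < s$, then $W_k(M) \le s^k$ and we are done. Otherwise apply Lemma~\ref{count} with $j = q^{d+b}$. By (\ref{b}) it counts every rank-$k$ flat, so $k \ge a$ and
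\begin{align*}
\log_qW_k(M) &\le (a+1)(d+a+2b+1)+h+(k-a)(d+\eta)\\
&= k(d+\eta)+d+h+(a+1)(a+2b+1)-a\eta.
\end{align*}
Since $d \le h \le a^2$ and $(a+1)(a+2b+1) \le (4b+4)a^2$, this is at most $k(d+\eta)$.
\end{proof}

For $0 \le d < R$, let $x(d)$ be the least real number $x$ such that
\[w(k,d) \le x^k\qbinom{k+d}{k} \quad \text{for all } 1 \le k \le R-d.\]
Projective geometries and Lemma~\ref{approx} show that $1 \le x(d) \le q^\eta$. As in [\ref{nelson}], we will choose a counterexample whose minors of smaller corank are not much worse than it is.

\begin{lemma}\label{extremal}
There is a constant $c_4 \ge 2$ with the following property. Suppose that $c_4\sqrt{h} \le d < R$ and $x(d-1) \le q^{1/4}x(d)$. If $k \ge 1$ and $M \in \cU(\ell)$ has rank $r = k+d \le R$ and satisfies $W_k(M) = x(d)^k\qbinom{r}{k}$, then $M$ has a model.
\end{lemma}
\begin{proof}
Take $\eps$ and $c_3$ from Theorem~\ref{structure}. By taking $c_4$ large, we may assume that $d$ is large, that $d \ge c_3\log R$, and that $\eps^2d^2 > 40h$. Write $x = x(d)$.

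\begin{claim}\label{bigcocircuits}
Each cocircuit of $M$ has at least $\tfrac12q^d$ points.
\end{claim}
\begin{proof}[Proof of claim:]
The number of rank-$k$ flats inside a given hyperplane is at most
\[(q^{1/4}x)^k\qbinom{r-1}{k} \le q^{-3k/4}W_k(M) \le \tfrac12W_k(M).\]
So at least half of the rank-$k$ flats meet the complementary cocircuit. On the other hand, a nonloop $e$ lies in exactly $W_{k-1}(M/e)$ of them, and $W_{k-1}(M/e) \le x^{k-1}\qbinom{r-1}{k-1} \le q^{-d}W_k(M)$.
\end{proof}

Let $s = \lceil q^{(1-\eps/2)d}\rceil$, $j = q^{(1-\eps)d}$ and $a = \lfloor\eps d/4\rfloor$, so $jq^{a+b} < s \le \tfrac12q^d$. By \ref{bigcocircuits}, we can choose in each cocircuit $C$ a set $S_C$ of $s$ pairwise nonparallel elements. Call a rank-$k$ flat $F$ \emph{bad} if $p_{M/F}(S_C) \le j$ for some $C$. We have
\[w(k-a,d-1) \le 4x^kq^{(k-a)d},\]
which is trivial if $k \le a$ and otherwise follows from $x(d-1) \le q^{1/4}x$. There are at most $q^h$ cocircuits, so by Lemma~\ref{count} the number of bad flats is at most
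\begin{align*}
q^{2h}s^{a+1} \cdot 4x^kq^{(k-a)d} &\le 4x^kq^{kd}q^{2h+d+(a+1)-(a+1)\eps d/2}\\
&\le x^kq^{kd}q^{5h-\eps^2d^2/8}\\
&< W_k(M).
\end{align*}
Some rank-$k$ flat is therefore not bad, and Theorem~\ref{structure} applies to it.
\end{proof}

Since $c_4\sqrt{h}+4\eta+1 = O(\sqrt{R\log R})$, the following statement implies Theorem~\ref{main}.

\begin{theorem}
Let $M \in \cU(\ell)$ have rank $R$, and let $k \ge 1$ satisfy $R-k \ge c_4\sqrt{h}+4\eta+1$. Then $W_k(M) \le \qbinom{R}{k}$, and if equality holds then $M$ is $\GF(q)$-representable.
\end{theorem}
\begin{proof}
The inequality is a consequence of the following claim.

\begin{claim}\label{one}
If $c_4\sqrt{h}+4\eta \le d_0 < R$, then $x(d_0) = 1$.
\end{claim}
\begin{proof}[Proof of claim:]
Since $1 \le x(d) \le q^\eta$ for all $d$, some $d$ with $d_0-4\eta < d \le d_0$ satisfies $x(d-1) \le q^{1/4}x(d)$. Take the largest such $d$, so that $x(d) \ge x(d_0)$. Choose $k'$ and a matroid $M'$ of rank $k'+d$ attaining $x(d)$. By Lemma~\ref{extremal}, $M'$ has a model. As $d \ge 2$, it has the same rank-$k'$ flats as a $\GF(q)$-representable matroid of the same rank. So $x(d) = 1$, and hence $x(d_0) = 1$.
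\end{proof}

Suppose now that $W_k(M) = \qbinom{R}{k}$, and let $d = R-k$. By \ref{one} we have $x(d) = x(d-1) = 1$, so $M$ has a model $\vp$ by Lemma~\ref{extremal}. Every $k$-dimensional subspace of the space of $\vp$ is then spanned by elements of $M$. Each hyperplane $H$ of $M(\vp)$ thus contains $\qbinom{R-1}{k} \ge q^{k(d-1)}$ rank-$k$ flats, and so has at least $q^{d-1}$ points. For large $c_4$ this exceeds $\lambda(t(0))R$. By Theorem~\ref{cliques}, Lemma~\ref{cliquelemma} applies with $c=0$ to every set containing $H$.

In particular $r_M(H) \le R-1$. Since $H$ contains an independent set of size $R-1$, the set $\cl_M(H)$ is a hyperplane of $M$. By Lemma~\ref{cliquelemma} it is a proper flat of $M(\vp)$, so it equals $H$. The two matroids have the same independent sets of size $R-1$, and we have shown that each of these has the same closure in both. Therefore $M = M(\vp)$.
\end{proof}

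\section{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bn}
A. Brown, P. Nelson,
Matroids with no $U_{2,n}$-minor and many hyperplanes,
arXiv:1708.06790 [math.CO].

\item\label{geelen}
J. Geelen,
Small cocircuits in matroids,
European J. Combin. 32 (2011), 795--801.

\item\label{ggw}
J. Geelen, B. Gerards, G. Whittle,
On Rota's conjecture and excluded minors containing large projective geometries,
J. Combin. Theory Ser. B 96 (2006), 405--425.

\item\label{gk}
J. Geelen, R. Kapadia,
Representation of matroids with a modular plane,
arXiv:1304.6448 [math.CO].

\item\label{gnpoints}
J. Geelen, P. Nelson,
The number of points in a matroid with no $n$-point line as a minor,
J. Combin. Theory Ser. B 100 (2010), 625--630.

\item\label{gndhj}
J. Geelen, P. Nelson,
A density Hales-Jewett theorem for matroids,
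arXiv:1210.4522 [math.CO].

\item\label{gnlines}
J. Geelen, P. Nelson,
The number of lines in a matroid with no $U_{2,n}$-minor,
European J. Combin. 50 (2015), 115--122.

\item\label{gw}
J. Geelen, G. Whittle,
Cliques in dense $\GF(q)$-representable matroids,
J. Combin. Theory Ser. B 87 (2003), 264--269.

\item\label{kw}
D. J. Kleitman, K. J. Winston,
On the number of graphs without $4$-cycles,
Discrete Math. 41 (1982), 167--172.

\item\label{kung}
J. P. S. Kung,
Extremal matroid theory, in: Graph Structure Theory (Seattle WA, 1991),
Contemporary Mathematics 147 (1993), American Mathematical Society, Providence RI, 21--61.

\item\label{nelson}
P. Nelson,
The number of rank-$k$ flats in a matroid with no $U_{2,n}$-minor,
J. Combin. Theory Ser. B 107 (2014), 140--147.

\item\label{oxley}
J. G. Oxley,
Matroid Theory, Second edition,
Oxford University Press, New York, 2011.

\end{list}
\end{document}
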